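# Propagation of Local Chaos for the Kac Model with Exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large $n$ limit of the Kac model with exclusion, in which $n$ particles exchange energy in binary collisions while keeping their energies at least $\epsilon\sim\alpha/n$ apart. Carlen and Wennberg derived a Boltzmann equation for this model from the conjecture that an exponential law for the gaps is propagated. We prove an unconditional limit theorem, for all times and all $0<\alpha<2$. The limit is a family of hard rod adsorption–desorption processes, one at each energy, coupled through their rates. It follows that the conjecture is false: if the system starts in local equilibrium with any non-equilibrium density, the gaps are exponential only at isolated times. The proposed Boltzmann equation fails for an open dense set of initial densities.

## 1. Introduction

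Kac [7] showed that a nonlinear kinetic equation can be derived from a linear $n$-particle jump process, by proving that the process propagates chaos. For Fermions, Colangeli, Pezzotti and Pulvirenti [3] carried out this program with an exclusion rule based on cells, and obtained the Uehling–Uhlenbeck equation. Carlen and Wennberg [2] removed the cells and required only a minimal distance between energies. We begin by recalling their model, in rescaled variables.

Fix $\alpha\in\,]0,2[$ and $\epsilon=\epsilon_n$ with $n\epsilon\to\alpha$. The state space $S_n$ consists of the sets $X=\{x_1<\dots<x_n\}\subset\mathbb R_+$ with $\sum x_j=n$ and $x_{j+1}-x_j\ge\epsilon$. The Kac process $X_t$ has the generator

$$\mathcal L_nF(X)=\frac1{n-1}\sum_{i\ne j}\frac1{x_i+x_j}\int_0^{x_i+x_j}1_{S_n}(X^*)\,[F(X^*)-F(X)]\,du,\tag{1.1}$$

where $X^*$ is obtained by replacing $x_i,x_j$ with $u,\ x_i+x_j-u$. The uniform measure on $S_n$ is invariant.

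A sequence of laws on $S_n$ is *$g$-chaotic* if $\mu_n=\frac1n\sum\delta_{x_j}$ converges weakly to $g(x)dx$ in probability. Put $\zeta_j=(x_{j+1}-x_j)/\epsilon-1$, $\zeta_n=\infty$ and $\lambda(\rho)=\rho/(1-\rho)$. The sequence is *chaotic in detail* if, in addition, the gaps near $x$ are exponential with rate $\lambda(\alpha g(x))$. That is, for all $\chi,\varphi\in C_c(\mathbb R_+)$,

$$\mathbb E\,\frac1n\sum_j\chi(x_j)\varphi(\zeta_j)\to\int_0^\infty\chi(x)g(x)\int_0^\infty\varphi\Big(\frac s{\lambda(\alpha g(x))}\Big)e^{-s}\,ds\,dx.\tag{1.2}$$

Theorem 2.1 of [2] says that the uniform measures are chaotic in detail. Their limiting density $f_\alpha$ has the quantile function $\alpha s-(1-\alpha/2)\log(1-s)$. Carlen and Wennberg conjectured that detailed chaos is propagated. Assuming this, they obtained [2, Theorem 4.3] the equation

$$\partial_tg=2Q[g],\qquad Q[g](x)=\int_0^\infty\!\frac{dy}{x+y}\int_0^{x+y}\!\big[g(x')g(y')p(x)p(y)-g(x)g(y)p(x')p(y')\big]dx'.\tag{1.3}$$

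Here $y'=x+y-x'$, $p=\Pi(\alpha g)$ and $\Pi(\rho)=(1-\rho)e^{-\lambda(\rho)}$. We have inserted the factor 2 because each particle attempts collisions at rate 2 under (1.1).

**Remark 1.1.** Definition 1.2 of [2] is worded in terms of the gap covering a fixed energy, whereas the proofs there use the gap following a particle, as (1.2) does. The covering gap $\zeta$ is size biased and cannot have the stated law. Indeed, $\int_{x_j}^{x_{j+1}}(1+\zeta_j)^{-1}dx=\epsilon$ would force $\mathbb E(1+\zeta)^{-1}=\alpha g=(1+\mathbb E\zeta)^{-1}$, contradicting Jensen's inequality where $0<\alpha g<1$. We therefore use (1.2).

### 1.1. The incorporation of the microscopic structure

Let $\Omega$ be the set of $\eta\subset\mathbb R$ whose points are at mutual distance at least 1. It is compact in the vague topology. The configuration seen from the energy $x$ is $\theta_xX=\epsilon^{-1}(X-x)\in\Omega$.

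For an integer $k\ge1$, let $\mathcal A_k$ be the set of Borel functions $\Phi:\Omega\to\mathbb C$ with $|\Phi|\le1$ that depend only on $\eta\,\cap\,]-k,k[$. Multiples of such functions are called *local*. Two elements of $\mathcal A_1$ are

$$N(\eta)=\#(\eta\cap[0,1[),\qquad V(\eta)=1\{\eta\,\cap\,]-1,1[\,=\emptyset\}.$$

**DEFINITION 1.2.** A *profile* is a Borel family $\nu=(\nu_x)_{x\ge0}$ of translation invariant probability measures on $\Omega$ whose *density* $g(x)=\nu_x(N)/\alpha$ satisfies $\int g=\int xg=1$. Its *exclusion factor* is $a(x)=\nu_x(V)$.

One always has $1-2\alpha g\le a\le1-\alpha g$.

**DEFINITION 1.3.** A sequence of laws on $S_n$ is *$\nu$-locally chaotic* if, for every continuous local $\Phi$ and every $\chi\in L^1(\mathbb R_+)$,

$$\mathcal E(\chi,\Phi;X,\nu):=\sup_{\xi\in\mathbb R}\Big|\int_0^\infty e^{-i\xi x}\chi(x)\,[\Phi(\theta_xX)-\nu_x(\Phi)]\,dx\Big|\to0\quad\text{in probability}.$$

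By density it suffices to take $\chi=1_{[0,R]}$. The supremum over $\xi$ is needed because the four energies in a collision satisfy $x+y=x'+y'$ exactly, so that periodic patterns at distant energies can resonate.

For $0<\rho<1$, let $T_\rho$ be the stationary renewal process whose spacings are 1 plus an exponential variable of rate $\lambda(\rho)$, and let $T_0=\delta_\emptyset$. This is the equilibrium gas of hard rods with intensity $\rho$. An interval of length $\ell\ge1$ is empty with probability $(1-\rho)e^{-\lambda(\rho)(\ell-1)}$, so $T_\rho(V)=\Pi(\rho)$. Let $\mathcal G$ be the set of probability densities with mean 1 and $0\le g<1/\alpha$. For $g\in\mathcal G$, we call the profile $T_{\alpha g}=(T_{\alpha g(x)})_x$ a *local equilibrium*.

This leads to four questions.

*(1)* Which profiles occur, and what is the profile of the uniform measures?

*(2)* Is local chaos propagated, and according to which equation?

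*(3)* Does the conjecture hold, and is (1.3) the limiting equation?

*(4)* Would a weaker notion of chaos suffice?

Theorems 2.1 and 2.2 answer the first question. Every profile occurs, and the uniform measures and the order statistics sequences of [2] give local equilibria.

Our main result, Theorem 3.1, answers the second. Local chaos is propagated for all times and all profiles, and the limit is the unique solution of equation (3.2).

Theorem 4.1 gives a negative answer to both parts of the third question. Propositions 4.3 and 4.4 address the fourth: ordinary chaos is not propagated, and the supremum over $\xi$ cannot be dropped.

We do not obtain a rate in $n$, as [2] does at equilibrium, and we do not study the limit $t\to\infty$. The nearly exponential gaps in the simulations of [2] are observed after relaxation, and do not conflict with our results.

With constant rates, the process that appears at each energy is the parking lot model [8]. Talbot, Tarjus and Viot [11] showed by simulation and asymptotic analysis that closing its equations with $\Pi$ gives the wrong relaxation rate. Widom [14] had observed that sequential addition does not produce equilibrium configurations. These facts motivate Theorem 4.1. Finkelshtein, Kondratiev and Lytvynov [4] obtained birth and death dynamics from long single-particle jumps, for free particles and, at the level of generators, for interacting ones.

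The case $\xi=0$ of Definition 1.3 is convergence of the tagged empirical field of Leblé and Serfaty [10]. Controlling the solutions of a linear equation by Fourier coefficients is a standard device of additive combinatorics [6, 12].

Throughout, $n$ is large, $C$ denotes constants depending only on $\alpha$, functions on $\mathbb R_+$ are extended by zero, and $\hat u(\xi)=\int e^{-i\xi x}u(x)\,dx$.

## 2. Locally chaotic sequences of probability measures

We recall the construction in [2, Theorem 3.13]. Let $g\in\mathcal G$ be continuous and positive on $[0,\infty[$, with distribution function $G$, and put $\phi=G^{-1}$. Then $w(s)=(1-s)(\phi'(s)-\alpha)/(1-\alpha/2)$ is a probability density on $[0,1[$ by [2, Theorem 3.6]. Let $U_1<\dots<U_{n-1}$ be uniform order statistics, let $U_0=0$ and $U_n=1$, and set

$$x_j=(j-1)\epsilon+\Big(1-\frac{(n-1)\epsilon}2\Big)\sum_{i\le j}\frac n{n+1-i}\int_{U_{i-1}}^{U_i}w.\tag{2.1}$$

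For $g=f_\alpha$ one has $w=1$, and (2.1) is uniformly distributed on $S_n$ by [2, Lemma 2.2].

**THEOREM 2.1.** *The sequence (2.1) is $T_{\alpha g}$-locally chaotic. In particular, the uniform measures are $T_{\alpha f_\alpha}$-locally chaotic.*

**THEOREM 2.2.** *For every profile $\nu$ there is a $\nu$-locally chaotic sequence.*

### 2.1. Elementary properties of local chaos

For $\Phi\in\mathcal A_k$ and $\epsilon$-separated sets $X,Y$, we have

$$|\nu_x(\Phi)-\Phi(\emptyset)|\le4k\alpha g(x),\qquad\int|\Phi(\theta_xX)-\Phi(\theta_xY)|\,dx\le4k\epsilon\,\#(X\triangle Y).\tag{2.2}$$

The function $V_\delta(\eta)=\min\{1,(\operatorname{dist}(0,\eta)-1+\delta)_+/\delta\}$ is a continuous element of $\mathcal A_1$. It differs from $V$ only if $\eta$ meets a fixed set of length $2\delta$. Hence, for $|\chi|\le1$ and $X\in S_n$,

$$|\mathcal E(\chi,V;X,\nu)-\mathcal E(\chi,V_\delta;X,\nu)|\le C\delta.\tag{2.3}$$

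**LEMMA 2.3.** *For a $\nu$-locally chaotic sequence, the Kantorovich–Rubinstein distance $W_1(\mu_n,g\,dx)$ tends to 0 in probability. If $\nu$ is a local equilibrium, the sequence is chaotic in detail. If the sequence is chaotic in detail, then $a=\Pi(\alpha g)$ almost everywhere.*

*Proof.* Let $\varphi=1$ or $\varphi\in C_c(\mathbb R_+)$, and put $\Phi(\eta)=\sum_{r\in\eta}(1-|r|)_+\varphi(r^+-r-1)$, where $r^+$ is the successor of $r$ in $\eta$. This function is continuous and local. For $\chi\in C_c$,

$$\int\chi(x)\Phi(\theta_xX)\,dx=\epsilon\sum_j\chi(x_j)\varphi(\zeta_j)+o(1).$$

Taking $\varphi=1$ gives weak convergence of $\mu_n$, and hence $W_1$ convergence, since all the means equal 1. For a local equilibrium, general $\varphi$ gives (1.2).

The set $\{x\in\mathbb R:V(\theta_xX)=0\}$ is a disjoint union of intervals starting at $x_j-\epsilon$, with lengths $\epsilon(2-(1-\zeta_j)_+)$. Integrate $\chi$ over this set and use (2.3) and (1.2). With $\rho=\alpha g$ and $\lambda=\lambda(\rho)$, we obtain $1-a=\rho\,(1+(1-e^{-\lambda})/\lambda)=1-\Pi(\rho)$. ∎

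**LEMMA 2.4.** *Fix $\chi$, a continuous local $\Phi$, and any Borel family $\nu$ of probability measures. Restricting the supremum in $\mathcal E$ to $\Xi_n=\{j/n:j\in\mathbb Z,\ |j|\le n^3\}$ changes it by $o(1)$, uniformly over $\epsilon$-separated $X$.*

*Proof.* Put $u(x)=\chi(x)[\Phi(\theta_xX)-\nu_x(\Phi)]$. Since $|u|\le2\|\Phi\|_\infty|\chi|$, the functions $\hat u$ are uniformly equicontinuous. This handles $|\xi|\le n^2$.

For $|\xi|>n^2$, use $2|\hat u(\xi)|\le\|u(\cdot+\pi/\xi)-u\|_1$. The right side is $o(1)$, because $\chi$ and $\chi\,\nu_\cdot(\Phi)$ are fixed integrable functions, $\theta_xX$ is translated by only $O(1/n)$, and $\Phi$ is uniformly continuous. ∎

The next lemma uses van der Corput's inequality, as in the uniform Wiener–Wintner theorem [1].

**LEMMA 2.5.** *Suppose that every $\nu_x$ is mixing and that, for all $R$ and all continuous local $\Phi$,*

$$\int_0^R[\Phi(\theta_xX)-\nu_x(\Phi)]\,dx\to0\quad\text{in probability}.\tag{2.4}$$

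*Then the sequence is $\nu$-locally chaotic.*

*Proof.* Take $\Phi$ real, and define $u$ as above with $\chi=1_{[0,R]}$. Average $e^{-i\xi x}u(x)$ over translations by $\epsilon r$, $0\le r\le H$. The Cauchy–Schwarz inequality gives

$$\sup_\xi|\hat u(\xi)|^2\le\frac{2(R+\epsilon H)}H\int_0^H\Big|\int u(x+\epsilon r)u(x)\,dx\Big|\,dr.$$

By density, (2.4) holds with any integrable weight. Since $\theta_{x+\epsilon r}X=\theta_xX-r$, the inner integral converges boundedly in probability to $\int_0^R\operatorname{Cov}_{\nu_x}(\Phi(\cdot-r),\Phi)\,dx$. By mixing, this tends to 0 as $r\to\infty$. Let $n\to\infty$ and then $H\to\infty$. ∎

### 2.2. Local chaos via order statistics

*Proof of Theorem 2.1.* Each $T_\rho$ is mixing by the renewal theorem, so it suffices to prove (2.4). We may assume $\Phi\in\mathcal A_k$ and $\Phi(\emptyset)=0$.

Write $U_j-U_{j-1}=E_j/(E_1+\dots+E_n)$ with independent standard exponential variables $E_j$, and put $\rho_j=\alpha g(\phi(j/n))$. The function $w$ is continuous and positive on $[0,1[$. By the strong law of large numbers, almost surely and uniformly for $2\le j\le(1-\delta)n$,

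$$\zeta_{j-1}=(1+o(1))\,E_j/\lambda(\rho_j),\qquad x_j=\phi(j/n)+o(1).$$

For $k<j<n-k$ we can write $\int_{x_j}^{x_{j+1}}\Phi(\theta_xX)\,dx=\epsilon\Psi(\zeta_{j-k},\dots,\zeta_{j+k})$. The function $\Psi$ is continuous, and constant in each variable beyond $2k$. It is therefore bounded and uniformly continuous, and

$$\int_0^R\Phi(\theta_xX)\,dx=\epsilon\sum_{k<j\le nG(R)}\Psi\Big(\frac{E_{j+1-k}}{\lambda(\rho_j)},\dots,\frac{E_{j+1+k}}{\lambda(\rho_j)}\Big)+o(1).$$

The summands are bounded and $2k$-dependent. By the Palm inversion formula, their means are $T_{\rho_j}(\Phi)/\rho_j$. Chebyshev's inequality and the substitution $j/n=G(x)$ in the Riemann sum give the limit $\int_0^RT_{\alpha g(x)}(\Phi)\,dx$. ∎

### 2.3. Local chaos via independent blocks

*Proof of Theorem 2.2.* We first lower the energy slightly. Let $\nu^*_x$ be the law of a uniform translate of $\mathbb Z$ for $x<\alpha$, and $\delta_\emptyset$ otherwise. For small $\delta>0$, the density $g^\delta$ of $\nu^\delta=(1-\delta)\nu+\delta\nu^*$ has mass 1 and mean $1-\delta(1-\alpha/2)<1$.

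Put $\ell=\lfloor\sqrt n\rfloor$ and $I_j=[j\ell\epsilon,(j+1)\ell\epsilon[$. Take independent $\eta_j$ with laws $|I_j|^{-1}\int_{I_j}\nu^\delta_y\,dy$, and form the $\epsilon$-separated set

$$Y=\bigcup_{j\ge0}\epsilon\big(j\ell+(\eta_j\cap[0,\ell-1])\big).$$

Let $\Phi\in\mathcal A_k$ be continuous. Discard the $x\in[0,R]$ within $(k+1)\epsilon$ of an end of a block; they form a set of measure $o(1)$. For the remaining $x$, $\mathbb E\Phi(\theta_xY)$ is the block average of $\nu^\delta_\cdot(\Phi)$, and these averages converge to $\nu^\delta_\cdot(\Phi)$ in $L^1[0,R]$.

For each $\xi$, the Fourier integral over the remaining $x$ is a sum of $O(\sqrt n)$ independent terms of size $O(n^{-1/2})$. Hoeffding's inequality, a union bound over $\Xi_n$ and Lemma 2.4 give $\mathcal E(1_{[0,R]},\Phi;Y,\nu^\delta)\to0$ in probability.

As in Lemma 2.3, $n^{-1}\sum_{y\in Y}\delta_y\to g^\delta$ vaguely. Also $\mathbb E\,n^{-1}\sum_{y\in Y,\,y>R}(1+y)\le C\int_{R-1}^\infty(2+y)g^\delta$. Thus, in probability,

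$$\frac{\#Y}n\to1,\qquad\frac1n\sum_{y\in Y}y\to1-\delta(1-\alpha/2),\qquad\frac{\max Y}n\to0.$$

Delete or add $o(n)$ points until there are $n-1$. The additions can be made in $[0,4]$, since the excluded length is at most $2n\epsilon<4$. Give the remaining energy, which is of order $\delta n$, to one last point. With probability tending to 1 this produces $X\in S_n$; otherwise take any fixed state.

By (2.2), $\mathcal E(1_{[0,R]},\Phi;X,\nu)\le2\delta R+o(1)$ in probability. Countably many pairs $(R,\Phi)$ suffice in Definition 1.3, so we conclude by letting $\delta=\delta_n\to0$ slowly. ∎

## 3. The Kac process

### 3.1. The kinetic equation

The operators that insert and remove rods are

$$B\Phi(\eta)=\int_{\mathbb R}V(\eta-r)\,[\Phi(\eta\cup\{r\})-\Phi(\eta)]\,dr,\qquad D\Phi(\eta)=\sum_{r\in\eta}[\Phi(\eta\setminus\{r\})-\Phi(\eta)].$$

If $\Phi\in\mathcal A_k$, then $B\Phi/4k$ and $D\Phi/4k$ belong to $\mathcal A_{k+1}$, and $|\nu_x(D\Phi)|\le4k\alpha g(x)$. Both operators preserve continuity of local functions. For $B$ this follows by dominated convergence, since $\eta_m\to\eta$ implies $V(\eta_m-r)\to V(\eta-r)$ for almost every $r$.

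To a pair $(g,a)$ we associate the rates

$$\beta(x)=2\int_0^\infty\frac{(g*g)(x+y)}{x+y}\,a(y)\,dy,\qquad\gamma(x)=2\int_0^\infty\frac{(a*a)(x+y)}{x+y}\,g(y)\,dy.\tag{3.1}$$

The kinetic equation is

$$\partial_t\nu_{t,x}(\Phi)=\alpha\beta_t(x)\,\nu_{t,x}(B\Phi)+\gamma_t(x)\,\nu_{t,x}(D\Phi),\tag{3.2}$$

where $\beta_t,\gamma_t$ are computed from the density and exclusion factor of $\nu_t$. A *solution* is a jointly Borel family of profiles that satisfies the time integral of (3.2) for all $x$ and all local $\Phi$.

**THEOREM 3.1.** *Let $0<\alpha<2$ and let $\nu_0$ be any profile.*

*(a) Equation (3.2) has a unique solution $(\nu_t)_{t\ge0}$ starting from $\nu_0$. For local $\Phi$, the map $t\mapsto\nu_{t,\cdot}(\Phi)-\Phi(\emptyset)$ is real analytic on $[0,\infty[$ in the norm $\|f\|=\sup|f|+\|f\|_1$.*

*(b) If the laws of $X_0$ are $\nu_0$-locally chaotic, then for every $t>0$ the laws of $X_t$ are $\nu_t$-locally chaotic. In particular, $W_1(\mu_n(t),g_t\,dx)\to0$ in probability.*

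Taking $\Phi=N$ in (3.2) gives

$$\partial_tg=a\beta-g\gamma.\tag{3.3}$$

This is (1.3) with $\Pi(\alpha g)$ replaced by $a$. The exclusion factor is now a further unknown, determined by the whole of (3.2).

### 3.2. Solution of the kinetic equation

For finite signed measures $m_i$ and bounded functions $f_i$ on $\mathbb R_+$, put

$$\Lambda(m_1,m_2;f_1,f_2)=\iint\frac{(f_1*f_2)(x+y)}{x+y}\,m_1(dx)\,m_2(dy),$$

where the integrand is 0 at $x+y=0$. This form is symmetric in $m_1,m_2$ and in $f_1,f_2$, and

$$\int\varphi\beta=2\Lambda(g,g;\varphi,a),\qquad\int\gamma\,dm=2\Lambda(m,g;a,a).\tag{3.4}$$

Splitting the integral at $s=1$ gives $\int_0^\infty|g_1*g_2|(s)\,ds/s\le\|g_1\|\|g_2\|$. Writing $\|m\|_1$ for the total variation, we thus have

$$\begin{aligned}|\Lambda(m_1,m_2;f_1,f_2)|&\le\|m_1\|_1\|m_2\|_1\|f_1\|_\infty\|f_2\|_\infty,\\|\Lambda(g_1,g_2;f_1,f_2)|&\le\|g_1\|\,\|g_2\|\,\|f_1\|_1\|f_2\|_\infty.\end{aligned}\tag{3.5}$$

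The following iteration is of the kind used by Lanford [9].

**LEMMA 3.2.** *Let $e_k$, $k\ge1$, and $r$ be bounded, nonnegative, measurable functions of time. Suppose that $e_k\le Ak$ and $e_k(t)\le Ak\int_0^t(e_{k+1}+r)$. Then $e_k(t)\le Ak2^{k+1}\int_0^tr$ for $t\le1/(2A)$.*

*Proof.* After $m$ iterations,

$$e_k(t)\le Ak\sum_{j<m}\binom{k+j}j(At)^j\int_0^tr+A(k+m)\binom{k+m-1}m(At)^m.$$

As $m\to\infty$ the last term vanishes, and the sum tends to $(1-At)^{-k-1}$. ∎

*Proof of Theorem 3.1(a).* Let $\mathcal K$ be the set of pairs $(g,a)$ with $0\le g\le1/\alpha$, $(1-2\alpha g)_+\le a\le1$ and $\int(1+x)g\le3$. It is complete for the distance $\|g-g'\|_1+\|a-a'\|_1$.

On $\mathcal K$, each rate in (3.1) pairs an integrable function with a translate of a bounded one, or vice versa. So $\beta,\gamma$ are continuous and bounded by $C$, and $\int(1+x)\beta\le C$. By (3.4) and (3.5), for any third density $\tilde g$ from $\mathcal K$,

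$$\int\big(|\beta-\beta'|+\tilde g\,|\gamma-\gamma'|\big)\le C\big(\|g-g'\|_1+\|a-a'\|_1\big).\tag{3.6}$$

*The linear equation.* Take a continuous path in $\mathcal K$ on $[0,\tau]$, and fix $x$. We use the usual Poisson construction of birth and death processes (cf. [5]). Start from $\nu_{0,x}$. Attempt insertions with intensity $\alpha\beta_t(x)\,dr\,dt$, accept those that respect the exclusion, and remove each point at rate $\gamma_t(x)$.

Almost surely there are intervals of length 2, arbitrarily far in both directions, that receive no attempt. They cut the dynamics into finite systems, so the process is well defined. Its law $\tilde\nu_{t,x}$ is translation invariant and Borel in $(t,x)$. By Dynkin's formula it solves (3.2) with the prescribed rates. By Lemma 3.2 with $r=0$, it is the only family of probability measures that does so.

*The fixed point.* We have $\partial_t\tilde g\le\beta$ and $|\partial_t\tilde g|+|\partial_t\tilde a|\le C(\beta+\tilde g)$. Hence $(\tilde g,\tilde a)$ is a continuous path in $\mathcal K$ if $\tau$ is small. For two input paths, put

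$$e_k(t)=\int\sup_{\Phi\in\mathcal A_k}|\tilde\nu_{t,x}(\Phi)-\tilde\nu'_{t,x}(\Phi)|\,dx.$$

By (2.2), $e_k\le Ck$. Subtracting the two equations and using (3.6) gives the hypothesis of Lemma 3.2, with $r$ the distance between the inputs. The distance between the outputs is at most $Ce_1$. So the map is a contraction for some $\tau=\tau(\alpha)>0$.

The fixed point gives the unique solution on $[0,\tau]$, provided that mass and mean are conserved. For this, note that

$$\int\varphi\,(a\beta-g\gamma)=2\Lambda(g,g;\varphi a,a)-2\Lambda(\varphi g,g;a,a).\tag{3.7}$$

This vanishes for $\varphi=1$. It also vanishes for $\varphi=x$, because $((xf)*f)(s)=\frac s2(f*f)(s)$. Thus each $\nu_t$ is a profile, and we can continue with the same step $\tau$.

*Analyticity.* For $\Phi\in\mathcal A_k$, put $u_\Phi=\nu_{t,\cdot}(\Phi)-\Phi(\emptyset)$, so that $\|u_\Phi\|\le Ck$. Substitute $g=u_N/\alpha$ and $a=1+u_V$ in (3.2). Then $\partial_tu_\Phi$ is a sum of at most eight fixed multilinear maps, each of norm at most $Ck$ for $\|\cdot\|$. Their arguments are functions $u_{\Phi_i}$ with $\Phi_i\in\mathcal A_{k_i}$ and $\sum k_i\le k+4$.

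It follows that all $u_\Phi$ are smooth in $t$. By Leibniz's rule, $\partial_t^mu_\Phi$ is a sum of such expressions with $\sum k_i\le k+4m$, and the norms of the maps add up to at most $C^m\prod_{j<m}(k+4j)$. Since $\prod_i\|u_{\Phi_i}\|\le C^{k+4m}$, we obtain $\|\partial_t^mu_\Phi\|\le C_k^{m+1}m!$. ∎

### 3.3. The generator on local observables

For $X\in S_n$, put $a_n(x)=V(\theta_xX)$ for $x\ge0$, and define the empirical rates

$$\beta_n(u)=2\iint\frac{a_n(x+y-u)}{x+y}\,\mu_n(dx)\mu_n(dy),\qquad\gamma_n(x)=2\int\frac{(a_n*a_n)(x+y)}{x+y}\,\mu_n(dy).$$

They satisfy (3.4) with $\mu_n,a_n$ in place of $g,a$. For a profile $\nu$ with rates $\beta,\gamma$, put

$$\mathcal R(X,\nu)=\int_0^\infty|\beta_n-\beta|\,du+\int|\gamma_n-\gamma|\,d\mu_n\le6.$$

**LEMMA 3.3.** *Fix $\nu$, $\Phi\in\mathcal A_k$ and an integrable $\chi$ with $|\chi|\le1$. Let $F_\xi(X)=\int e^{-i\xi x}\chi(x)\Phi(\theta_xX)\,dx$. Then, uniformly in $X$ and $\xi$,*

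$$\Big|\mathcal L_nF_\xi(X)-\int e^{-i\xi x}\chi(x)\big[\alpha\beta(x)B\Phi+\gamma(x)D\Phi\big](\theta_xX)\,dx\Big|\le Ck\,\mathcal R(X,\nu)+o(1).$$

*The term $o(1)$ is bounded independently of $\nu$.*

*Proof.* Write $s=x_i+x_j$. Call an attempt $(i,j,u)$ *bad* if two of $x_i,x_j,u,s-u$ are within $2k\epsilon$ of each other. A fraction at most $4k/(n-1)$ of the pairs have $|x_i-x_j|\le2k\epsilon$, and a fraction $O(n^{-1/2})$ have $s\le\sqrt\epsilon$. For every other pair, the bad values of $u$ have length at most $10k\epsilon$. So an attempt is bad with probability $O(kn^{-1/2})$. Attempts occur at rate $n$, and by (2.2) each changes $F_\xi$ by at most $16k\epsilon$. Bad attempts therefore contribute $o(1)$.

Any other attempt is accepted exactly when $a_n(u)a_n(s-u)=1$. Its increment is the sum of the four single-particle increments, since no window of length $2k\epsilon$ contains two of the four energies. Restoring the bad and diagonal terms in this sum costs $o(1)$, and gives

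$$\mathcal L_nF_\xi=n\int\beta_n(u)a_n(u)[F_\xi(X\cup\{u\})-F_\xi(X)]\,du+\sum_i\gamma_n(x_i)[F_\xi(X\setminus\{x_i\})-F_\xi(X)]+o(1).$$

Replacing $\beta_n,\gamma_n$ by $\beta,\gamma$ costs at most $4kn\epsilon\,\mathcal R$. Now insert the definition of $F_\xi$, and write $u$ or $x_i$ as $x+\epsilon r$ with $|r|<k$. We get the asserted expression, except that $n\epsilon$ stands for $\alpha$ and the rates are evaluated at $x+\epsilon r$. The rates are bounded, and continuous on $]0,\infty[$, so dominated convergence finishes the proof. ∎

### 3.4. Convergence of the rates

For random variables $Z_n$, let $\operatorname{pls}Z_n=\inf\{c:\mathbb P(Z_n>c)\to0\}$ denote the upper limit in probability. It is subadditive and commutes with finite maxima. If the $Z_n(s)$ are uniformly bounded and $\operatorname{pls}Z_n(s)\le c(s)$, then $\operatorname{pls}\int Z_n\le\int c$ over bounded intervals, because $\mathbb E(Z_n(s)-c(s))_+\to0$.

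For a sequence of random states and a profile $\nu$, define

$$e_k(X,\nu)=\sup\big\{\operatorname{pls}\mathcal E(\chi,\Phi;X,\nu):\ \chi\in L^1,\ |\chi|\le1,\ \Phi\in\mathcal A_k\text{ continuous}\big\}.$$

By (2.2), $e_k(X,\nu)\le8\alpha k$. The next lemma replaces the assumption in [2] that the two outgoing energies are admissible independently.

**LEMMA 3.4.** *For $0<\delta\le1/2$, $\ \operatorname{pls}\mathcal R(X,\nu)\le C\big(\delta+e_1(X,\nu)\log(1/\delta)\big)$.*

*Proof.* Write $e_1=e_1(X,\nu)$. For $\sigma>0$, write $f^\sigma=e^{-\sigma x}f$, both for functions and for measures.

*Step 1: Fourier bounds.* We claim that, for fixed $\sigma,K>0$,

$$\operatorname{pls}\sup_\xi|\widehat{(a_n-a)^\sigma}|\le e_1,\qquad\operatorname{pls}\sup_{|\xi|\le K/\epsilon}|\widehat{(\mu_n-g)^\sigma}|\le\frac{e_1}\alpha,\qquad\int_{|\xi|>K/\epsilon}|\widehat{a_n^\sigma}|^2\le\frac CK.\tag{3.8}$$

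The first bound follows from (2.3).

For the second, let $\Phi_\kappa(\eta)=\sum_{r\in\eta}(1-|r|)_+e^{-i\kappa r}$. This is a continuous element of $\mathcal A_1$, and $|\Phi_\kappa-\Phi_{\kappa'}|\le|\kappa-\kappa'|$. A finite net therefore gives $\operatorname{pls}\sup_{|\kappa|\le K}\mathcal E(e^{-\sigma x},\Phi_\kappa;X,\nu)\le e_1$. Uniformly in $\xi$,

$$\int_0^\infty e^{-(\sigma+i\xi)x}\Phi_{\epsilon\xi}(\theta_xX)\,dx=\alpha\widehat{\mu_n^\sigma}(\xi)+o(1),$$

$$\int_0^\infty e^{-(\sigma+i\xi)x}\nu_x(\Phi_{\epsilon\xi})\,dx=\alpha\widehat{g^\sigma}(\xi)\int(1-|r|)_+e^{-i\epsilon\xi r}dr=\alpha\widehat{g^\sigma}(\xi)+o(1).$$

The last equality uses the Riemann–Lebesgue lemma. The second bound follows.

For the third, $a_n^\sigma$ takes values in $[0,1]$ and has total variation at most $2n+2$. Hence $\|a_n^\sigma(\cdot+h)-a_n^\sigma\|_2^2\le(2n+2)h$ for $h>0$. Apply Plancherel's theorem and average over $0<h<2\epsilon/K$. The average of $1-\cos h\xi$ is at least $1/2$ when $|\xi|>K/\epsilon$, which proves the claim.

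*Step 2: decomposition.* Let $\varphi$ and $\psi$ be the signs of $\beta_n-\beta$ and $\gamma_n-\gamma$. By (3.4),

$$\tfrac12\mathcal R=\Lambda(\mu_n,\mu_n;\varphi,a_n)-\Lambda(g,g;\varphi,a)+\Lambda(\psi\mu_n,\mu_n;a_n,a_n)-\Lambda(\psi\mu_n,g;a,a).$$

Telescope, replacing the measures first. This gives six terms, each of one of the forms

$$\Lambda(\mu_n-g,m;f,a_n)\qquad\text{or}\qquad\Lambda(g,m;f,a_n-a),$$

where $|f|\le1$, and either $|m|\le\mu_n$ or $m=g$. The estimates below are pathwise in $m$ and $f$, so their randomness does not matter.

Since $1/s=2\int_0^\infty e^{-2\sigma s}d\sigma$, we have $\Lambda=2\int_0^\infty\Lambda_\sigma\,d\sigma$, where

$$\Lambda_\sigma=\int(f_1^\sigma*f_2^\sigma)\,d(m_1^\sigma*m_2^\sigma)=\frac1{2\pi}\int\widehat{f_1^\sigma}\,\widehat{f_2^\sigma}\;\overline{\widehat{m_1^\sigma}\,\widehat{m_2^\sigma}}\,d\xi.$$

*Step 3: integration in $\sigma$.* The exclusion rule and $g\le1/\alpha$ give $\|m^\sigma\|_1\le C/(1+\sigma)+1/n$. The $L^2$ norms of $f^\sigma$, $a_n^\sigma$ and $g^\sigma$ are at most $C\sigma^{-1/2}$.

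In a term of the second form, apply Cauchy–Schwarz to the transforms of $g^\sigma$ and $f^\sigma$. In a term of the first form, apply it to those of $f^\sigma$ and $a_n^\sigma$, split the integral at $|\xi|=K/\epsilon$, and let $K\to\infty$ after $n\to\infty$. In both cases (3.8) yields

$$\operatorname{pls}|\Lambda_\sigma|\le\frac{Ce_1}{\sigma(1+\sigma)}.$$

So the range $\delta\le\sigma\le M$ contributes at most $Ce_1\log(1/\delta)$. The range $\sigma<\delta$ contributes at most $C\delta$, because the energy constraint gives $|\Lambda_\sigma|\le\iint(x+y)\,d|m_1|\,d|m_2|\le C$. The range $\sigma>M$ contributes at most $\iint e^{-2M(x+y)}d|m_1|\,d|m_2|\le C/M+2/n$. Let $M\to\infty$. ∎

*Proof of Theorem 3.1(b).* Take $F_\xi$ as in Lemma 3.3, with $\Phi$ continuous. The martingale

$$M_t^\xi=F_\xi(X_t)-F_\xi(X_0)-\int_0^t\mathcal L_nF_\xi(X_s)\,ds$$

has jumps of size at most $16k\epsilon$, which occur at rate at most $n$. Since $e^y-1-y\le y^2$ for $|y|\le1$, the exponential martingale gives

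$$\mathbb E\exp(\pm\sqrt n\operatorname{Re}M^\xi_t)\le\exp\big(t(16kn\epsilon)^2\big),$$

and the same holds for the imaginary part. By a union bound, $\max_{\xi\in\Xi_n}|M_t^\xi|\to0$ in probability.

Integrate (3.2) against $e^{-i\xi x}\chi(x)$ and subtract. Write $\mathcal E_s(\cdot,\cdot)=\mathcal E(\cdot,\cdot\,;X_s,\nu_s)$. Lemmas 2.4 and 3.3 give, up to a term tending to 0 in probability,

$$\mathcal E_t(\chi,\Phi)\le\mathcal E_0(\chi,\Phi)+\int_0^t\big[\mathcal E_s(\alpha\beta_s\chi,B\Phi)+\mathcal E_s(\gamma_s\chi,D\Phi)+Ck\,\mathcal R(X_s,\nu_s)\big]ds.$$

Put $e_k(t)=\sup_{s\le t}e_k(X_s,\nu_s)$. The hypothesis and Lemma 3.4 imply

$$e_k(t)\le Ck\int_0^t\big[e_{k+1}(s)+\delta+e_1(s)\log(1/\delta)\big]ds.$$

By Lemma 3.2, on a time interval depending only on $\alpha$,

$$e_k(t)\le C_k\int_0^t\big[\delta+e_1(s)\log(1/\delta)\big]ds.$$

Gronwall's lemma gives $e_1(t)\le C_1t\,\delta^{1-C_1t}$. Shorten the interval to $[0,\tau]$ with $C_1\tau\le1/2$, and let $\delta\to0$. Then $e_1$, and hence every $e_k$, vanishes on $[0,\tau]$. Since $\tau$ depends only on $\alpha$, the Markov property extends the conclusion to all times. ∎

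## 4. The exclusion factor out of equilibrium

### 4.1. The loss of detailed chaos

With $\lambda=\lambda(\rho)$, define

$$\Gamma(\rho)=\frac2\lambda\Big[1-\Big(1+\lambda+\frac{\lambda^2}2\Big)e^{-\lambda}\Big].$$

This function is positive on $]0,1[$, and extends continuously by $\Gamma(0)=\Gamma(1)=0$.

**THEOREM 4.1.** *Let $g_0\in\mathcal G$, and let the laws of $X_0$ be $T_{\alpha g_0}$-locally chaotic.*

*(a) As $t\to0$, uniformly in $x$,*

$$a_t=\Pi(\alpha g_t)+t\,c+O(t^2),\qquad c=-2\alpha\,\Gamma(\alpha g_0)\,Q[g_0].$$

*(b) Unless $g_0=f_\alpha$ almost everywhere, each bounded interval contains only finitely many $t$ at which the laws of $X_t$ are chaotic in detail.*

*(c) There is $J[g_0]\in L^1$ such that $\partial_tg_t-2Q[g_t]=t\,J[g_0]+O(t^2)$ in $L^1$. The set of $g_0$ with $J[g_0]\ne0$ is open and dense in $\mathcal G$ for the $L^1$ distance, and contains every compactly supported $g_0$.*

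By Theorem 2.2 and Lemma 2.3, such initial data exist for every $g_0\in\mathcal G$ and are chaotic in detail. Thus (b) disproves the conjecture for every $\alpha$. By Theorem 2.1, it does so already for the sequences (2.1).

The exception $f_\alpha$ is necessary. By Theorems 2.1 and 3.1 and the invariance of the uniform measure, the profile $T_{\alpha f_\alpha}$ is stationary.

We first identify the zeros of $Q$, by Boltzmann's argument; compare [2, Theorem 4.4].

**LEMMA 4.2.** *If $g\in\mathcal G$ and $Q[g]=0$ almost everywhere on $\{g>0\}$, then $g=f_\alpha$ almost everywhere.*

*Proof.* Let $a=\Pi(\alpha g)>0$, so that $2Q[g]=a\beta-g\gamma$. This function is nonnegative on $\{g=0\}$ and has integral zero. Hence $a\beta=g\gamma$ almost everywhere.

Let $L$ be the supremum of the essential support of $g$. Then $\beta>0$ on $[0,2L[$, which forces $L=\infty$. The function $\gamma$ is continuous and positive. It tends to 2 at infinity, because $s-4\alpha\le(a*a)(s)\le s$. Thus $z=\beta/\gamma$ is continuous, positive and bounded, and we may take $g=az$ everywhere.

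Since $g\le z\le\sup z$ and $g\log(1/g)\le xg+e^{-x}$, the function $g|\log z|$ is integrable. So is $a\beta|\log z|=g\gamma|\log z|$. We may therefore take $\varphi=\log z$ in (3.7) and symmetrize. With $Z_s(x)=z(x)z(s-x)$ and $A_s(x)=a(x)a(s-x)$, this gives

$$\int_0^\infty\frac{ds}s\int_0^s\!\!\int_0^sA_s(x)A_s(x')\,\big(Z_s(x)-Z_s(x')\big)\log\frac{Z_s(x)}{Z_s(x')}\,dx\,dx'=0.$$

Hence $z(x)z(y)=z(0)z(x+y)$, and so $z=z(0)e^{-\kappa x}$. Integrability of $g$ requires $\kappa>0$.

With $\lambda=\lambda(\alpha g)$ we have $\alpha z=\lambda e^\lambda$. Differentiating gives $\lambda'=-\kappa\alpha g$, so $\lambda=\kappa\alpha(1-G)$. Therefore $1/g=\alpha+1/(\kappa(1-G))$, and $G^{-1}(s)=\alpha s-\kappa^{-1}\log(1-s)$. The mean is 1, so $\kappa^{-1}=1-\alpha/2$. ∎

*Proof of Theorem 4.1.* (a) The probabilities of empty intervals give

$$T_\rho(BV)=-2\int_0^1(1-\rho)e^{-\lambda(1+r)}dr=-\Pi(\rho)\,\frac{2(1-e^{-\lambda})}\lambda.$$

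The function $DV$ is the indicator that $]-1,1[$ contains exactly one point. This interval contains at most two points, and $2\rho$ points on average. Hence

$$T_\rho(DV)=2(1-\Pi(\rho))-2\rho=\rho\,\frac{2(1-e^{-\lambda})}\lambda.$$

At $\rho=0$, both formulas hold as limits. Put $\rho_t=\alpha g_t$. At $t=0$, (3.2) and (3.3) give

$$\partial_ta_t=-\frac{2(1-e^{-\lambda})}\lambda\,\partial_t\rho_t,\qquad\partial_t\rho_t=2\alpha Q[g_0].$$

On the other hand, $\Pi'(\rho)=-(2+\lambda)e^{-\lambda}$. So $a_t-\Pi(\rho_t)$ has derivative $c$ at $t=0$. The remainder is uniform by Theorem 3.1(a), since $\Pi\in C^2[0,1]$.

(b) We have $\partial_t\rho_t\le\alpha\beta_ta_t\le C(1-\rho_t)$, so $\rho_t(x)<1$ for all $t$ and $x$. Thus $t\mapsto a_t(x)-\Pi(\rho_t(x))$ is analytic on $[0,\infty[$.

Suppose that detailed chaos holds along a bounded sequence of distinct times. By Lemma 2.3, for almost every $x$ this function vanishes at all of them, and hence identically. By (a), $c=0$ almost everywhere. Lemma 4.2 then gives $g_0=f_\alpha$.

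(c) Apply (3.7) to $(g_t,a_t)$ and to $(g_t,\Pi(\alpha g_t))$, and subtract. By (a) and (3.5), the expansion holds with

$$\int\varphi J=2\Lambda(g_0,g_0;\varphi c,a_0)+2\Lambda(g_0,g_0;\varphi a_0,c)-4\Lambda(\varphi g_0,g_0;a_0,c).$$

By (3.6) and dominated convergence, $1-a_0$ and $c$ depend continuously on $g_0$ in $L^1$. They are also uniformly bounded. By (3.5), $J$ is continuous in $g_0$, so the set $\{J\ne0\}$ is open.

Suppose that the essential support of $g_0$ has supremum $L<\infty$. Then $c$ is supported in $[0,L]$, and $c\ne0$ by Lemma 4.2. So $l=\inf\operatorname{supp}c<L$. For almost every $x>L$,

$$J(x)=2\int h(x+y)\,c(y)\,dy,\qquad h(s)=\frac{(g_0*g_0)(s)}s.$$

Titchmarsh's theorem [13] states that $\sup\operatorname{supp}(u*v)=\sup\operatorname{supp}u+\sup\operatorname{supp}v$ for nonzero, compactly supported $u,v\in L^1(\mathbb R)$. Applied to $h$ and $c(-\,\cdot)$, it shows that the support of the last integral extends to $2L-l>L$. Hence $J\ne0$.

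It remains to see that compactly supported densities are dense in $\mathcal G$. The function $(1-\delta)g1_{[0,R]}$ lacks a mass $m$ and a first moment $m'$, and both tend to $\delta$ as $R\to\infty$. Adding $\frac{m^2}{2m'}1_{[0,2m'/m]}$ restores both. The added height tends to $\delta/2<\delta/\alpha$, so the sum lies in $\mathcal G$ for large $R$. Its $L^1$ distance from $g$ is at most $2m$. ∎

### 4.2. Weaker notions of chaos

It was observed in [2] that the density alone does not determine the collision rates. Theorem 3.1 turns this into a statement about positive times.

**PROPOSITION 4.3.** *For every $\alpha\in\,]0,2[$ there is a chaotic sequence of initial laws such that, for all small $t>0$, the laws of $X_t$ are not chaotic.*

*Proof.* Let $g_0=\frac121_{[0,2]}$. Consider the two profiles with this density that are given on $[0,2]$ by $T_{\alpha/2}$ and by a uniform translate of $(2/\alpha)\mathbb Z$. Their exclusion factors on $[0,2]$ are $\Pi(\alpha/2)$ and $(1-\alpha)_+$, and the first is strictly larger.

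At $t=0$ we have $\frac d{dt}\int_2^\infty g_t=\int_2^\infty\beta$, which is strictly increasing in this constant. So the two densities differ for all small $t>0$. Take the equal mixture of the two sequences given by Theorem 2.2. It is $g_0$-chaotic, but by Theorem 3.1 its empirical measure at time $t$ has a random limit. ∎

**PROPOSITION 4.4.** *For $\alpha=6/5$ there are initial states that satisfy (2.4) for a profile $\nu_0$, but such that, for all small $t>0$, $\mu_n(t)$ does not converge to the density $g_t$ given by (3.2).*

*Proof.* Let $l=\lfloor n/3\rfloor$. Place particles at $\frac32\epsilon j$ for $0\le j\le2l$, and at $3\epsilon j$ for $l<j<n-l$. Choose $\epsilon$ so that the total energy is $n$; then $n\epsilon\to6/5$. Condition (2.4) holds with uniformly translated lattices. The exclusion factor $a_0$ equals $0$ on $I=[0,\alpha]$, $1/3$ on $I'=\,]\alpha,2\alpha]$, and $1$ beyond.

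Discarding bad attempts as in Lemma 3.3, we find for every state

$$\mathcal L_n\,\mu_n(I)=2\Lambda(\mu_n,\mu_n;1_Ia_n,a_n)-2\Lambda(1_I\mu_n,\mu_n;a_n,a_n)+o(1).\tag{4.1}$$

If $|m_i|\le\mu_n$ and $|f_i|\le1$, then splitting at $x+y=\|f_1\|_1^{1/2}$ gives

$$|\Lambda(m_1,m_2;f_1,f_2)|\le C\big(\|f_1\|_1^{1/2}+1/n\big).\tag{4.2}$$

At time 0, up to $o(1)$ in $L^1$, we have $a_n=a_n'+1_{]2\alpha,\infty[}$, where $a_n'$ is the indicator of $I'\cap\epsilon([1,2]+3\mathbb Z)$. Since $a_n'\to\frac131_{I'}$ weakly, every term of (4.1) converges to its counterpart in (3.7), except the one containing $a_n'*a_n'$.

Put $H=1_{I'}*1_{I'}$. Then $a_n'*a_n'=H/3+o(1)$ on $3\epsilon\mathbb Z$, and $a_n'*a_n'=0$ on $\frac32\epsilon+3\epsilon\mathbb Z$. For a fixed particle $y$, the sums $x+y$ alternate between these two sets as $x$ runs through the particles in $I$. The limit therefore contains $H/6$ where (3.7) has $H/9$. Consequently, at time 0, (4.1) tends to $\frac d{dt}\int_Ig_t\big|_{t=0}-c_0$ for some $c_0>0$.

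Finally, $\mathbb E\,\#(X_t\triangle X_0)\le4nt$. By (3.5) and (4.2), the expectation of (4.1) changes by $O(\sqrt t)+o(1)$ up to time $t\le1$. Therefore

$$\limsup_{n\to\infty}\mathbb E\,\mu_n(t)(I)\le\int_Ig_t-c_0t+O(t^{3/2}),$$

which proves the claim. ∎
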